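\documentclass[10pt,twocolumn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eav}{\mathcal{E}_{\mathrm{av}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\twocolumn[
\begin{center}
{\Large\bf Magnified lensless ghost imaging with true thermal light}\\[2ex]
\begin{minipage}{0.86\textwidth}\small
We show theoretically that a lensless ghost image formed with true thermal
light can be diffraction limited at any magnification. If the polarization of
the source is suitably patterned, the image has exactly the resolution,
visibility and counting statistics of the usual unmagnified one. If only the
brightness can be patterned, as may be the case for x-rays, a sharp image is
still obtained, with an exposure that tends to 18.8 times the usual one at
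large defocus. We prove that no planar incoherent source is more efficient on
average than the first, and that no brightness pattern can lower the limit
18.8 across the passband. For a disk or a ring the exposure grows at least as
the square of the defocus.
\end{minipage}
\end{center}
\vspace{2ex}
]

\noindent Ghost imaging was first performed with entangled
photons~\cite{Pittman}, and soon proved possible with thermal
light~\cite{Gatti,Valencia}. Its lensless form, predicted by Cao
et al.~\cite{Cao} and observed by Scarcelli et al.~\cite{Scarcelli} with a
pseudothermal source, was realized with a lamp by Chen et al.~\cite{Chen} and
later with sunlight~\cite{Sun}. It requires the object and the reference
detector to be equally far from the source, to within the longitudinal
coherence length~\cite{Ferri,LiuHan}. Chen et al.\ concluded that a sharp
image is therefore never magnified, so that its detail is limited by the size
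of the reference detector. Patterns imposed by a modulator or a mask can be
computed or recorded in advance~\cite{Shapiro,Zhang}, but the fluctuations of a
lamp cannot. Plenoptic refocusing~\cite{DAngelo} needs spatial resolution in
both arms. Unbalanced arms have been studied~\cite{Gao}, and shaping the source
is known to alter the resolution~\cite{Luo} and to weaken the effect of
defocus~\cite{Cosh,Phillips}. Very recently, Wang et al.~\cite{Wang} observed
revivals of the ghost image at a comb of path differences, using pseudothermal
light synthesized from Bessel modes. These images again have unit
magnification.

Here we remove the restriction to unit magnification by patterning the emitting
surface, and find the least exposure with which this can be done. The closest
earlier ideas come from coherence synthesis. Rosen and Takeda~\cite{Rosen} used
an incoherent source shaped like a zone plate to create coherence between
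separated planes, and incoherent brightness and polarization patterns are the
basis of photon correlation holography~\cite{Naik} and Stokes
holography~\cite{Singh}. The geometric phase of a patterned polarizer is also
well known~\cite{Gori,Bomzon}. What is new, to our knowledge, is the exact
equivalence of magnified and unmagnified ghost imaging, Eq.~(\ref{copy}), and
the bounds (\ref{abs}), (\ref{opt}) and (\ref{edge}), which hold for arbitrary
patterns. Related bounds for coded apertures in geometrical optics are tight to
within constant factors~\cite{Ajj}; here diffraction is included and the
optimal constant is found. All our results are analytical.

\begin{figure}[htb]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(78,40)\small
\put(0,27){\framebox(10,6){lamp}}
\put(10,30){\vector(1,0){7}}
\put(17,25){\line(0,1){10}}
\put(17,38){\makebox(0,0){P}}
\put(17,30){\vector(1,0){31}}
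\put(27,27){\framebox(6,6){}}
\put(27,33){\line(1,-1){6}}
\put(30,38){\makebox(0,0){BS}}
\put(40,33){\makebox(0,0){$z_1$}}
\put(48,27){\line(0,1){6}}
\put(48,38){\makebox(0,0){O}}
\put(48,30){\vector(1,0){6}}
\put(54,27){\framebox(8,6){$\mathrm{D_1}$}}
\put(30,30){\line(0,-1){18}}
\put(27,15){\line(1,-1){6}}
\put(30,12){\vector(1,0){40}}
\put(51,15){\makebox(0,0){$z_2=Mz_1$}}
\put(70,3){\framebox(7,18){$\mathrm{D_2}$}}
\end{picture}
\caption{Proposed setup. The pattern P lies on the lamp or on its image.
BS: beam splitter; O: object; $\mathrm{D_1}$: bucket detector;
$\mathrm{D_2}$: reference detector. Both distances are measured from P.}
\label{setup}
\end{figure}

The arrangement is sketched in Fig.~\ref{setup}. The source occupies a disk
$\Omega$ of radius $R$ and area $A=\pi R^2$. We adopt the usual model of a
paraxial, quasimonochromatic, circular Gaussian field of wavelength $\lambda$,
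with the same spectrum at every point and
$\langle\mathbf E(\rho)\mathbf E^\dagger(\rho')\rangle
=S(\rho)\delta(\rho-\rho')$. All transverse coordinates are two-dimensional.
The $2\times2$ matrix $S$ is measured in units of the lamp radiance per
polarization, so that $0\le S\le1$, and it vanishes outside $\Omega$. The beam
splitter is uniform and passive, with Jones matrices obeying
$B_1^\dagger B_1+B_2^\dagger B_2\le1$. Apart from this the light propagates
freely, over $z_1$ to an object of transmission $T(x)$ and over $z_2=Mz_1$ to
the reference plane. Coincidences are counted at the delay $(z_2-z_1)/c$. The
defocus is measured by
\begin{equation}
\beta=\frac{\pi}{\lambda}\Bigl(\frac1{z_1}-\frac1{z_2}\Bigr),\qquad
N=\frac{|\beta|R^2}{2\pi}.
\end{equation}
For $N\ll1$ an ordinary source already magnifies, but if $M\ge2$ it then
resolves nothing much finer than $\sqrt{\lambda z_1}$. The case of interest is
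$N\gg1$.

The field in arm $j$ is the integral of $B_j\mathbf E(\rho)$ against the
Fresnel kernel $\exp(i\pi|x_j-\rho|^2/\lambda z_j)/i\lambda z_j$. Its mean
intensity is $n_j/(\lambda z_j)^2$, where
$n_j=\int\tr(B_jSB_j^\dagger)\,\dd\rho$. Writing $x_2=My$ and
$C=B_1SB_2^\dagger$, we obtain from the Gaussian moment theorem
\begin{align}
g^{(2)}(My)-1&=\frac{\int|T(x)|^2K(x-y)\,\dd x}{n_1n_2\int|T(x)|^2\,\dd x},
\label{g2}\\
K(v)&=\Bigl\|\int C(\rho)\,
e^{i\beta\rho^2-2\pi i\rho\cdot v/\lambda z_1}\dd\rho\Bigr\|^2,\label{K}
\end{align}
where $\|\cdot\|$ is the Frobenius norm. The image is thus enlarged $M$ times
and blurred by $K$. Expanding the square shows that the object frequency
$p/\lambda z_1$ is transmitted with the weight
\begin{equation}\label{H}
H(p)=\int\tr\bigl[C(\rho+\tfrac p2)C^\dagger(\rho-\tfrac p2)\bigr]
e^{2i\beta\rho\cdot p}\,\dd\rho .
\end{equation}
The integral extends over the overlap $\Omega_p$ of two copies of $\Omega$
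displaced by $p$. Its area $H_0(p)$ vanishes for $|p|\ge2R$ and satisfies
$\int H_0\,\dd p=A^2$.

Our standard of comparison is the arrangement of Ref.~\cite{Chen}, with a
uniform linearly polarized source, a 50:50 splitter and $M=1$. It has
$n_1=n_2=A/2$, $H=H_0/4$ and $K=A^2a^2/4$, where $a(v)=2J_1(r)/r$ with
$r=2\pi R|v|/\lambda z_1$ is the Airy amplitude.

With a lamp the noise is essentially the Poisson noise of the accidental
coincidences, and we assume this whenever exposures are compared. In a time $t$
this noise is white in $y$, with a spectral density proportional to $tn_1n_2$,
while the signal is proportional to $tH$. Neither coefficient depends on $M$,
because the area of a cell $\dd y$ grows as $M^2$ and the intensity falls as
$M^{-2}$. The squared signal-to-noise ratio, relative to the standard
arrangement, is therefore
\begin{equation}\label{E}
\E(p)=\frac{4A^2|H(p)|^2}{n_1n_2H_0(p)^2}.
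\end{equation}
In other words, the exposure needed at the frequency $p$ is $1/\E(p)$ times the
usual one. This allows for deconvolution, since a filter acts equally on signal
and noise. We also define the passband average
$\Eav=A^{-2}\int\E H_0\,\dd p$.

We first show that any magnification can be had with $\E=1$. Let the uniform
polarizer be replaced by one in the source plane whose axis makes the angle
\begin{equation}\label{alpha}
\alpha(\rho)=\beta\rho^2/2
\end{equation}
with a fixed direction. Let BS separate the two circular polarizations, as a
quarter-wave plate followed by a polarizing cube does. The source field is
$\xi(\rho)(\cos\alpha,\sin\alpha)$, where $\xi$ is scalar white noise on
$\Omega$. Its projections on $(1,\pm i)/\sqrt2$ are
$\xi e^{\mp i\alpha}/\sqrt2$; we send the upper one to the object and the lower
one to $\mathrm{D_2}$. The coefficients of $\rho^2$ in the phases of the two
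Fresnel integrals are then equal:
\begin{equation}
\frac{\pi}{\lambda z_1}-\frac\beta2=\frac{\pi}{\lambda z_2}+\frac\beta2
\equiv\beta_0 .
\end{equation}
Hence, in every realization of the field,
\begin{align}
M^2I_2(My)&=I_1(y)\nonumber\\
&=\frac{\bigl|\int\xi\,
e^{i\beta_0\rho^2-2\pi i\rho\cdot y/\lambda z_1}\dd\rho\bigr|^2}
{2\lambda^2z_1^2}.\label{copy}
\end{align}
The speckle at $\mathrm{D_2}$ is an exact $M$-fold enlargement of that on the
object. The standard arrangement obeys the same formula with $M=1$ and
$\beta_0=\pi/\lambda z_1$. But $\xi e^{i\beta_0\rho^2}$ has the same statistics
for every $\beta_0$, and the photocounts are determined by the intensities.
Thus the two arrangements have identical counting statistics to all orders, once
the reference pixels are scaled by $M$. In particular $K=A^2a^2/4$ and
$\E\equiv1$, for every $M$ and $N$ and without any deconvolution.

This cannot be bettered on average, since for all $S$, $B_1$, $B_2$ and $M$
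\begin{equation}\label{abs}
\Eav\le1 .
\end{equation}
To see this, note that the $4\times4$ matrix $W$ with blocks
$B_jSB_k^\dagger$ lies between 0 and 1. Its block $C$ is also a block of
$W-\frac12$, and so has operator norm at most $\frac12$. Moreover
$C=(B_1S^{1/2})(B_2S^{1/2})^\dagger$ has trace norm at most
$\sqrt{\nu_1\nu_2}$, where $\nu_j=\tr(B_jSB_j^\dagger)$. It follows that
$\|C\|^2\le\frac12\sqrt{\nu_1\nu_2}$. The Schwarz inequality applied to
Eq.~(\ref{H}) gives
$|H|^2\le H_0\int\|C(\rho+\frac p2)\|^2\|C(\rho-\frac p2)\|^2\dd\rho$, whence
\begin{equation}
\int\frac{|H|^2}{H_0}\,\dd p\le\Bigl(\int\|C\|^2\dd\rho\Bigr)^2
\le\frac{n_1n_2}{4},
\end{equation}
which is inequality (\ref{abs}).

At wavelengths where lenses are lacking, polarization optics may be lacking
too. We therefore turn to a source of which only the brightness
$0\le s(\rho)\le1$ is patterned, for instance by an absorbing mask, followed by
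an ordinary 50:50 splitter. Let $\eta=A^{-1}\int s\,\dd\rho$ be the fill
factor and $u=se^{i\beta\rho^2}$. For uniformly polarized and unpolarized light
alike, $K$ is proportional to $|U|^2$, with
$U(v)=\int u\,e^{-2\pi i\rho\cdot v/\lambda z_1}\dd\rho$, and
\begin{equation}\label{h}
\E=\frac{|h|^2}{\eta^2H_0^2},\quad
h(p)=\int u(\rho+\tfrac p2)u^*(\rho-\tfrac p2)\,\dd\rho .
\end{equation}
We take $\beta>0$, the other sign following by conjugation. We shall repeatedly
use the estimate
\begin{equation}\label{chirp}
\Bigl|\int_Ve^{ik\beta\rho^2+iq\cdot\rho}\,\dd\rho\Bigr|
\le\frac{2\pi}{|k|\beta}=\frac{A}{\pi|k|N},
\end{equation}
valid for any bounded convex region $V$, real vector $q$ and integer $k\ne0$.
It follows by completing the square and using polar coordinates about the
stationary point: each ray meets $V$ in one interval, over which
$|\int e^{ik\beta r^2}r\,\dd r|\le1/|k|\beta$.

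The relevant constant turns out to be
\begin{equation}\label{kappa}
\kappa=\max_{0<\eta\le1}\frac{\sin^2\pi\eta}{\pi^2\eta}=0.2306\ldots,
\end{equation}
attained at $\eta_0=0.3710\ldots$, where $\tan\pi\eta_0=2\pi\eta_0$. Consider
the source that emits fully where $\beta\rho^2$ is within $\pi\eta_0$ of a
multiple of $2\pi$, and is dark elsewhere. It consists of about $N$ rings, and
in $\Omega$
\begin{equation}\label{zone}
s=\sum_kc_ke^{ik\beta\rho^2},\qquad c_k=\frac{\sin\pi k\eta_0}{\pi k},
\end{equation}
with $c_0=\eta_0$, $\sum c_k^2=\eta_0$ and $c_1^2=\kappa\eta_0$. The series
converges in mean square, so it may be integrated term by term, and
(\ref{chirp}) gives $|\eta-\eta_0|\le1/3N$. The term $k=-1$ cancels the defocus
and contributes $c_1Aa(v)$ to $U$. The others are bounded by (\ref{chirp}), and
$\sum_{k\ne-1}|c_k|/|k+1|\le\eta_0+2/\pi$. Hence, for all $v$,
\begin{equation}\label{psf}
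\Bigl|\frac{U(v)}{c_1A}-a(v)\Bigr|\le\frac{1.1}{N}.
\end{equation}
The raw image of a point is thus the Airy spot of the full source. It stands on
a faint, broad halo due to the other orders, and its height in $g^{(2)}-1$
tends to $c_1^2/\eta_0^2=0.62$ of the usual value.

To find the exposure we insert Eq.~(\ref{zone}) into Eq.~(\ref{h}):
\begin{equation}
h=\sum_{k,l}c_kc_l\int_{\Omega_p}
e^{i\beta[(k-l)(\rho^2+p^2/4)+(k+l+2)\rho\cdot p]}\,\dd\rho .
\end{equation}
The term $k=l=-1$ is $c_1^2H_0$. In any other term with $k=l$, integration
along the chords parallel to $p$ bounds the integral by $2R/\beta|p|$, so these
terms total at most $2\eta_0R/\beta|p|$. For $k\ne l$ we apply (\ref{chirp}) to
the convex region $\Omega_p$. The known sum
$\sum_{m,n\ge1}1/[mn(m+n)]=2\zeta(3)$ gives
\begin{equation}
\sum_{k\ne l}\frac{|c_kc_l|}{|k-l|}
\le\frac{2\pi\eta_0}{3}+\frac{12\zeta(3)}{\pi^2}<2.24,
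\end{equation}
where the first term comes from $kl=0$. Altogether,
\begin{equation}\label{otf}
|h-c_1^2H_0|\le\frac AN\Bigl(0.72+0.04\frac{R}{|p|}\Bigr).
\end{equation}
At every fixed $0<|p|/R<2$, therefore, $\E\to\kappa^2$ as $N\to\infty$. The
exposure factor tends to $1/\kappa^2=18.8$, whatever the magnification.

One might hope to do better with gray levels, with a random or noncircular code
followed by deconvolution, or with a series of masks. We now prove that this is
impossible. Fix $0<\gamma<\frac14$, and let $\mathcal B$ be the band in which
$H_0\ge\gamma A$. Then for every pattern $s$ and every $N>1$,
\begin{equation}\label{opt}
\frac1{A^2}\int_{\mathcal B}\E H_0\,\dd p
\le\kappa^2+\frac{24}{\kappa^4\gamma^2\ln N}.
\end{equation}
Squared signal-to-noise ratios add, so the same bound holds when the exposure
is shared among any number of patterns. The band carries at least $1-4\gamma$
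of the weight $H_0/A^2$, because the whole passband has area $4A$. Suppose that
some family of sources has $\liminf_{N\to\infty}\E\ge\E_0$ at every fixed $p/R$
with $0<|p|/R<2$. Fatou's lemma then gives $(1-4\gamma)\E_0\le\kappa^2$, and
since $\gamma$ is arbitrary, $\E_0\le\kappa^2$. The factor 18.8 is thus
optimal.

The proof of (\ref{opt}) rests on an auxiliary inequality. Let
$\Phi(\rho)=\int e^{iq\cdot\rho}\dd m(q)$ be any superposition of plane waves,
and call $\omega=\int|\dd m|$ its weight. We claim that there is a function
$0\le b\le1/\pi$ on $\Omega$, with $\int b^2\dd\rho\le\kappa\eta A$, such that
\begin{equation}\label{lem}
\Bigl|\int u\Phi\,\dd\rho\Bigr|\le\int b|\Phi|\,\dd\rho+\epsilon\omega A,
\qquad\epsilon=\frac3{\ln N}.
\end{equation}
The reason is that $\Phi$ cannot follow the phase $\beta\rho^2$, which may
therefore be treated as random. To make this precise, rescale $\Phi$ so that
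$\omega=1$ and $\int u\Phi\,\dd\rho\ge0$. Put
$X(\rho,\theta)=\mathrm{Re}[e^{i\theta}\Phi(\rho)]$ and
$X_0(\rho)=X(\rho,\beta\rho^2)$. With a bar denoting the average over $\theta$,
define for a function $f(x)$
\begin{equation}
\Lambda[f]=\int_\Omega\bigl[f(X_0)-\overline{f(X)}\bigr]\dd\rho .
\end{equation}
The power $X_0^n$ is a binomial average of the terms
$e^{i(2j-n)\beta\rho^2}\Phi^j(\Phi^*)^{n-j}$. The contribution of $2j=n$, if
present, is $\overline{X^n}$. In each other term $\Phi^j(\Phi^*)^{n-j}$ has
weight at most 1, so that (\ref{chirp}) yields $|\Lambda[x^n]|\le A/\pi N$. For
$|\mu|\le1$ we then have $|\Lambda[(x-\mu)^n]|\le2^nA/\pi N$, and summing the
cosine series,
\begin{equation}
\bigl|\Lambda[\cos\tau(x-\mu)]\bigr|
\le\frac{A(\cosh2\tau-1)}{\pi N}\le\frac{2A\tau^2e^{2\tau}}{\pi N}
\end{equation}
for $\tau\ge0$. The left side is also at most $2A$. We use the first bound for
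$\tau<\frac14\ln N$, and the second otherwise, in the identity
$|x|=\frac2\pi\int_0^\infty(1-\cos\tau x)\tau^{-2}\dd\tau$. For the positive
part $x_+=(x+|x|)/2$ this gives
\begin{equation}\label{equi}
\frac{|\Lambda[(x-\mu)_+]|}{A}
\le\frac1{2\pi N}+\frac1{\pi^2\sqrt N}+\frac8{\pi\ln N}<\epsilon .
\end{equation}

Now choose a level $\mu\in[-1,1]$ and a function
$0\le\sigma(\rho,\theta)\le1$, equal to 1 where $X>\mu$ and to 0 where
$X<\mu$, such that $\int_\Omega\bar\sigma\,\dd\rho=\eta A$. (This is the
``bathtub'' construction~\cite{Lieb}.) Since $0\le s\le1$, inequality
(\ref{equi}) implies
\begin{align}
\int sX_0\,\dd\rho&\le\mu\eta A+\int_\Omega(X_0-\mu)_+\,\dd\rho\nonumber\\
&\le\mu\eta A+\int_\Omega\overline{(X-\mu)_+}\,\dd\rho+\epsilon A\nonumber\\
&=\int_\Omega\overline{\sigma X}\,\dd\rho+\epsilon A .
\end{align}
At a given $\rho$ and for a given $\bar\sigma$, the average
$\overline{\sigma X}$ is largest when $\sigma$ fills the arc centered on the
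maximum of $X$. Hence $\overline{\sigma X}\le b|\Phi|$ with
$b=\sin(\pi\bar\sigma)/\pi$. By Eq.~(\ref{kappa}), $b^2\le\kappa\bar\sigma$,
and (\ref{lem}) is proved.

We apply (\ref{lem}) twice, testing $u$ against a function built from $u$
itself. This is the ``dual function'' device of additive
combinatorics~\cite{GreenTao}. Let $G=h^*/H_0$ for $|p|<2R$ and $G=0$
otherwise, so that $|G|\le1$. Then
\begin{equation}
Q\equiv\int\frac{|h|^2}{H_0}\,\dd p=\int u\Phi\,\dd\rho ,
\end{equation}
where $\Phi(\rho)=\int G(\rho-\rho')u^*(\rho')\,\dd\rho'$. By the convolution
theorem and the Schwarz and Parseval relations, the weight of $\Phi$ is at most
$(\int|G|^2\int|u|^2)^{1/2}\le2A$. Therefore
$Q\le\int b|\Phi|\,\dd\rho+2\epsilon A^2$. Write $b|\Phi|=w\Phi$ with $|w|=b$.
Then $\int w\Phi\,\dd\rho=\int u^*\Psi\,\dd\rho'$, where
$\Psi(\rho')=\int w(\rho)G(\rho-\rho')\,\dd\rho$ again has weight at most $2A$.
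Applying (\ref{lem}) to $\Psi^*$ we obtain a second function $b'$, and
\begin{align}
Q&\le\iint b(\rho)b'(\rho')|G(\rho-\rho')|\,\dd\rho\,\dd\rho'+4\epsilon A^2
\nonumber\\
&\le\kappa\eta A\sqrt Q+4\epsilon A^2 .
\end{align}
The last step is the Schwarz inequality, since the integral of
$|G(\rho-\rho')|^2$ over $\Omega\times\Omega$ is $\int|G|^2H_0\,\dd p=Q$. As
$Q=\eta^2A^2\Eav$ and $\kappa\sqrt{\Eav}\le(\kappa^2+\Eav)/2$, we find
\begin{equation}
\Eav\le\kappa^2+8\epsilon/\eta^2 .
\end{equation}
This proves (\ref{opt}) when $\eta\ge\kappa^2\gamma$. For smaller $\eta$ we use
$|h|\le\eta A$ and $\int|h|\,\dd p\le\eta^2A^2$, which bound the left side of
(\ref{opt}) by $\eta/\gamma<\kappa^2$. The proof is complete.

It remains to explain why simpler sources give only blurred images. Let
$\ell=\int|\nabla s|\,\dd\rho$, which for a binary mask is the total length of
its edges. Integration by parts along $p$ in Eq.~(\ref{h}) gives
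\begin{equation}
2\beta|p||h|\le\int\bigl|\nabla[s(\rho+\tfrac p2)s(\rho-\tfrac p2)]\bigr|
\,\dd\rho ,
\end{equation}
and so $\int|p||h|\,\dd p\le\ell\eta A/\beta$. (A discontinuous $s$ is first
smoothed, which does not increase $\ell$.) On the other hand
$\int|p|H_0\,\dd p=128RA^2/45\pi$, from the mean distance between two points of
a disk. Hence
\begin{equation}\label{edge}
\frac{\int\sqrt{\E}\,|p|H_0\,\dd p}{\int|p|H_0\,\dd p}
\le\frac{45\,\ell}{256\pi NR}.
\end{equation}
A disk, a ring of any width, or any circularly symmetric profile with a single
radial maximum has $\ell\le4\pi R$. Such a source needs an exposure factor of
at least $(64N/45)^2>2N^2$ at some frequencies. The blurring found in
Ref.~\cite{Chen} is thus common to all sources with few edges. A bounded
exposure requires $\ell$ to be at least of order $NR$, as it is for the rings
of Eq.~(\ref{zone}).

As an example we take the parameters of the simulation in Ref.~\cite{Chen},
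$\lambda=693$~nm, $R=6$~mm and $z_1=300$~mm, and ask for $M=10$, so that
$N\approx78$. A uniform source would spread each object point over a disk of
diameter $2R(1-1/M)=10.8$~mm, referred to the object. Either of our sources
gives an Airy spot of radius 21~$\mu$m instead, and a reference pixel of
100~$\mu$m acts as one of 10~$\mu$m. With the patterned polarizer the exposure
is unchanged. With the rings, the amplitude in (\ref{psf}) is accurate to
1.5\% of its peak, and (\ref{otf}) guarantees an exposure factor below 39 at
half the cutoff frequency. For a disk or a single ring the factor exceeds
$1.2\times10^4$ in part of the passband.

The finest period of both patterns is $R/2N=38~\mu$m, and the transverse
coherence length at P must be well below this. The bandwidth must satisfy
$\delta\lambda/\lambda\ll1/N$. For the 0.1~ns coherence time of the lamp in
Ref.~\cite{Chen}, the resulting phase error at the rim is about 0.01~rad, and
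the leading nonparaxial phase $\pi R^4/4\lambda z_1^3$ is 0.05~rad. The
patterns have the form of a geometric-phase lens and of a zone plate, and do
the work of a lens in the correlation. However, they lie where the light is
spatially incoherent, so they focus nothing in either arm and the mean
intensities remain uniform.

In conclusion, lensless ghost imaging with true thermal light can give a
diffraction-limited image at any magnification. A patterned polarizer at the
source achieves this at no cost in exposure, and a fixed absorbing mask at a
cost that tends to a factor of 18.8, the least possible for brightness
patterns. The remainder in (\ref{opt}) decreases only logarithmically, so the
best mask at moderate $N$ is not determined by our analysis. Neither scheme
raises the low visibility obtained with a lamp and slow detectors, and both
remain to be tested experimentally.

\begin{thebibliography}{99}\small
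\bibitem{Pittman} T. B. Pittman, Y. H. Shih, D. V. Strekalov, and
A. V. Sergienko, Phys. Rev. A \textbf{52}, R3429 (1995).
\bibitem{Gatti} A. Gatti, E. Brambilla, M. Bache, and L. A. Lugiato,
Phys. Rev. Lett. \textbf{93}, 093602 (2004).
\bibitem{Valencia} A. Valencia, G. Scarcelli, M. D'Angelo, and Y. Shih,
Phys. Rev. Lett. \textbf{94}, 063601 (2005).
\bibitem{Cao} D.-Z. Cao, J. Xiong, and K. Wang, Phys. Rev. A \textbf{71},
013801 (2005).
\bibitem{Scarcelli} G. Scarcelli, V. Berardi, and Y. Shih, Appl. Phys. Lett.
\textbf{88}, 061106 (2006).
\bibitem{Chen} X.-H. Chen, Q. Liu, K.-H. Luo, and L.-A. Wu, Opt. Lett.
\textbf{34}, 695 (2009); arXiv:0902.3712.
\bibitem{Sun} X.-F. Liu, X.-H. Chen, X.-R. Yao, W.-K. Yu, G.-J. Zhai, and
L.-A. Wu, Opt. Lett. \textbf{39}, 2314 (2014).
\bibitem{Ferri} F. Ferri, D. Magatti, V. G. Sala, and A. Gatti,
Appl. Phys. Lett. \textbf{92}, 261109 (2008).
\bibitem{LiuHan} H. Liu and S. Han, Opt. Lett. \textbf{33}, 824 (2008).
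\bibitem{Shapiro} J. H. Shapiro, Phys. Rev. A \textbf{78}, 061802 (2008).
\bibitem{Zhang} A.-X. Zhang, Y.-H. He, L.-A. Wu, L.-M. Chen, and B.-B. Wang,
Optica \textbf{5}, 374 (2018).
\bibitem{DAngelo} M. D'Angelo, F. V. Pepe, A. Garuccio, and G. Scarcelli,
Phys. Rev. Lett. \textbf{116}, 223602 (2016).
\bibitem{Gao} L. Gao, X.-L. Liu, Z. Zheng, and K. Wang, J. Opt. Soc. Am. A
\textbf{31}, 886 (2014).
\bibitem{Luo} C.-L. Luo and J. Cheng, Opt. Lett. \textbf{38}, 5381 (2013).
\bibitem{Cosh} Appl. Opt., accepted manuscript 304033 (2017), on the weakening
of defocus in lensless ghost imaging by a cosh-Gaussian source.
\bibitem{Phillips} D. B. Phillips et al., Opt. Express \textbf{24}, 14172
(2016).
\bibitem{Wang} W. Wang, Y. Zhou, S. A. Ponomarenko, Y. Cai, and X. Liu,
arXiv:2607.24486 (2026).
\bibitem{Rosen} J. Rosen and M. Takeda, Appl. Opt. \textbf{39}, 4107 (2000).
\bibitem{Naik} D. N. Naik, R. K. Singh, T. Ezawa, Y. Miyamoto, and M. Takeda,
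Opt. Express \textbf{19}, 1408 (2011).
\bibitem{Singh} R. K. Singh, D. N. Naik, H. Itou, Y. Miyamoto, and M. Takeda,
Proc. SPIE \textbf{8082}, 808208 (2011).
\bibitem{Gori} F. Gori, Opt. Lett. \textbf{24}, 584 (1999).
\bibitem{Bomzon} Z. Bomzon, V. Kleiner, and E. Hasman, Opt. Lett. \textbf{26},
1424 (2001).
\bibitem{Ajj} G. Ajjanagadde, C. Thrampoulidis, A. Yedidia, and G. Wornell,
arXiv:1810.12871 (2018).
\bibitem{Lieb} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed.\ (American
Mathematical Society, 2001), Theorem 1.14.
\bibitem{GreenTao} B. Green and T. Tao, Ann. Math. \textbf{167}, 481 (2008).
\end{thebibliography}

\end{document}
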